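# A short proof of the functional limit theorem for the TFT-bootstrap

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time frequency toggle (TFT) bootstrap of Kirch and Politis generates a time series from independently resampled Fourier coefficients. Their main theorem states that its partial sum process converges to a Wiener process if a vanishing fraction of the resample is used, and to a Brownian bridge if all of it is used. We give a short proof under the original assumptions. Tightness follows from Parseval's identity. The bridge is identified without a covariance calculation or a central limit theorem, because the Fourier coefficients of the partial sum process are exact multiples of the resampled ones. The same identity gives a necessary and sufficient condition for convergence to the bridge, and shows that the normality assumption made in this case cannot be omitted.

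## 1. Introduction

Bootstrap methods in the frequency domain rest on the approximate independence of the Fourier coefficients of a stationary time series. Franke and Härdle [4] used this to resample spectral density estimators, and Dahlhaus and Janas [3] treated ratio statistics; see Rademacher, Kreiss and Paparoditis [11] for recent work on functional time series. Hurvich and Zeger [5] and Theiler et al. [12] proposed schemes that return a pseudo-series in the time domain. Kirch [8] permuted Fourier coefficients to calibrate change-point tests.

A general theory for time domain replicates was given by Kirch and Politis [9]. Its central result, their Theorem 3.1, is a functional limit theorem for the bootstrap partial sums, on which their change-point and unit-root tests depend. Their proof, the only one known to us, first computes the covariances of the partial sums from an aliasing formula and estimates of trigonometric sums. It then establishes tightness with the same tools, and finally proves two separate central limit theorems.

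The proof given here uses two observations.

- The back-transformation is an orthogonal map. Hence every linear form of the resample has a fourth moment bounded by a constant times the fourth power of the Euclidean norm of its weights. This gives tightness.
- When the whole resample is used, the Fourier coefficients of its partial sum process are the bootstrap coefficients, up to explicit factors. Their convergence to the Fourier coefficients of a Brownian bridge is thus part of the hypothesis.

For a short resample it remains to check Lyapunov's condition and one variance, which takes a single geometric sum.

Several ingredients are due to others. The use of fourth moments for tightness is retained from [9]. So are the Cramér–Wold device, Lyapunov's condition and the geometric sum bound (see also [8]) for short resamples. Our variance calculation is a discrete form of the classical Fejér kernel argument. The description of Brownian paths by independent Gaussian Fourier coefficients is Wiener's; see Paley and Wiener [10]. Proving an invariance principle through the coefficients of an expansion is also a known device, used with the Schauder basis by Kerkyacharian and Roynette [7].

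Section 2 fixes the notation. Section 3 states the theorem and a converse, and compares the two proofs. Section 4 concludes, and Section 5 contains the complete proofs.

## 2. Description of the bootstrap sample

The data $V(1),\ldots,V(T)$ satisfy the following condition. Assumptions are labeled as in [9].

**Assumption $\mathcal P.1$.** The process $V(\cdot)$ is stationary and its autocovariances are absolutely summable.

The spectral density $f$ is then continuous. Write
$$
\tau^2=2\pi f(0),\qquad \lambda_k=2\pi k/T,\qquad N=\lfloor (T-1)/2\rfloor .
$$
Given the data, a resampling scheme produces real random variables $x^*(k),y^*(k)$, $1\le k\le N$, whose laws depend on $T$. They serve as the real and imaginary parts of the Fourier coefficient at $\lambda_k$. The coefficients at frequencies $0$ and $\pi$ are set to zero. Fourier inversion yields the TFT-bootstrap sample
$$
Z^*(t)=\frac{2}{\sqrt T}\sum_{k=1}^N\bigl(x^*(k)\cos(\lambda_kt)-y^*(k)\sin(\lambda_kt)\bigr),\qquad 1\le t\le T. \tag{2.1}
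$$
For a resample size $m=m_T\le T$, its partial sum process is
$$
S_T(u)=\frac1{\tau\sqrt m}\sum_{t=1}^{\lfloor mu\rfloor}Z^*(t),\qquad 0\le u\le1. \tag{2.2}
$$
Throughout, $f(0)>0$ and $m\to\infty$. Both conditions are implicit in [9]. The first is needed for the normalization, and the second because $S_T$ vanishes on $[0,1/m)$.

## 3. Functional limit theorem for the partial sums

Let $\mathrm E^*$, $\operatorname{var}^*$ and $\mathcal L^*$ denote expectation, variance and law given the data. We write "$S_T\Rightarrow X$ in probability" if the Prokhorov distance between $\mathcal L^*(S_T)$ and the law of $X$, on the Skorokhod space $D[0,1]$, tends to zero in probability. The same notation is used for real random variables.

**Assumption $\mathcal B.1$.** Given the data, the $2N$ variables $x^*(k),y^*(k)$ are independent and centered.

Each of the next three conditions is imposed for both $z^*=x^*$ and $z^*=y^*$.

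**Assumption $\mathcal B.2$.** $\max_{k\le N}|\operatorname{var}^*z^*(k)-\pi f(\lambda_k)|=o_P(1)$.

**Assumption $\mathcal B.3$.** $\max_{k\le N}\mathrm E^*z^*(k)^4\le C+o_P(1)$ for a constant $C$.

**Assumption $\mathcal B.4$.** $\max_{k\le N}d_2\bigl(\mathcal L^*(z^*(k)),\mathcal N(0,\pi f(\lambda_k))\bigr)=o_P(1)$.

Here $d_2$ is the Mallows distance, the infimum of the $L^2$ distance over all couplings of two laws.

**Theorem 3.1** (Kirch and Politis [9]). *Suppose that $\mathcal P.1$ and $\mathcal B.1$–$\mathcal B.3$ hold.*

(a) *If $m/T\to0$, then $S_T\Rightarrow W$ in probability, where $W$ is a standard Wiener process.*

(b) *If $m=T$ and $\mathcal B.4$ holds as well, then $S_T\Rightarrow B$ in probability, where $B$ is a standard Brownian bridge.*

Our proof of (b) can be read in both directions, which gives the exact condition for the bridge limit.

**Proposition 3.1.** *Suppose that $\mathcal P.1$, $\mathcal B.1$ and $\mathcal B.3$ hold, and let $m=T$. Then $S_T\Rightarrow B$ in probability if and only if, for every fixed $k\ge1$,*
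$$
x^*(k)\Rightarrow\mathcal N(0,\tau^2/2)\quad\text{and}\quad y^*(k)\Rightarrow\mathcal N(0,\tau^2/2)\qquad\text{in probability}. \tag{3.1}
$$

**Remark 3.1.** Kirch and Politis leave open whether (b) holds under $\mathcal B.1$–$\mathcal B.3$ alone; see their Remark 3.2 and the proof of their Lemma 9.3. It does not. Let $\widehat f\ge0$ be a uniformly consistent estimator of $f$, and obtain $x^*(k),y^*(k)$ by multiplying $(\pi\widehat f(\lambda_k))^{1/2}$ with independent fair signs. Then $\mathcal B.1$–$\mathcal B.3$ hold, but $x^*(1)$ has a two-point limit law, so (3.1) fails. This does not affect the three schemes studied in [9], which satisfy $\mathcal B.4$ under the conditions of Theorem 4.1 there.

### 3.1. Comparison with the original proof

The table refers to the outline in Section 9 of [9], whose technical details are deferred to a separate supplement. No result of [9] is used in our proof.

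| Step | Kirch and Politis [9] | Section 5 below |
|---|---|---|
| Aliasing formula for $f$ | Lemma 9.1 | Not needed |
| Tightness | Lemma 9.2, from aliasing and trigonometric estimates | Parseval's identity |
| Covariances in (a) | Lemma 3.1, from aliasing, trigonometric estimates and autocovariance sums | Parseval's identity and one geometric sum |
| Normality in (a) | Lyapunov's condition, from further trigonometric estimates | Lyapunov's condition, from the largest weight |
| Covariances in (b) | Lemma 3.1 | Not needed |
| Normality in (b) | Cramér–Wold device and a lemma of Mallows | The identity (5.3) |

## 4. Conclusions

The two limits in Theorem 3.1 are Gaussian for different reasons. A short resample averages over many frequencies near zero, so moment conditions suffice. The partial sum process of the full resample retains each low-frequency coefficient, so its limit is a Brownian bridge only if these coefficients are themselves asymptotically normal. A new resampling scheme should therefore be checked against (3.1) before it is used with $m=T$.

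## 5. Proofs

Besides the continuous mapping theorem, Slutsky's lemma and the Cramér–Wold device, we use three textbook results.

- *Kolmogorov's tightness criterion, with Prokhorov's theorem* ([1], Theorems 12.3 and 6.1). If continuous processes $X_n$ satisfy $X_n(0)=0$ and $\mathrm E(X_n(v)-X_n(u))^4\le c\,(v-u)^2$ for a constant $c$, then their laws are relatively compact on $C[0,1]$.
- *Lyapunov's theorem* ([1], Section 7). Consider a triangular array of centered variables, independent within rows. If the row sums of the variances tend to $\sigma^2\ge0$ and those of the fourth moments tend to $0$, then the row sums of the variables converge in law to $\mathcal N(0,\sigma^2)$.
- *Fejér's theorem* ([6], Chapter I). A continuous periodic function is the uniform limit of the Cesàro means of its Fourier series.

**Fixing the data.** A sequence converges in probability if every subsequence has a further subsequence converging almost surely to the same limit. Given a subsequence, choose a further one along which the $o_P(1)$ terms in the assumptions tend to zero almost surely. Fix a realization of the data for which they do. It suffices to prove ordinary weak convergence of $\mathcal L^*(S_T)$ along this subsequence. From now on we may therefore read $o(1)$ for $o_P(1)$.

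**Orthogonal coordinates.** The real Fourier basis of $\mathbb R^T$ consists of
$$
e_0(t)=\frac1{\sqrt T},\qquad e_{2k-1}(t)=\sqrt{\frac2T}\cos(\lambda_kt),\qquad e_{2k}(t)=-\sqrt{\frac2T}\sin(\lambda_kt),\qquad 1\le k\le N,
$$
and, for even $T$, $e_{T-1}(t)=T^{-1/2}\cos(\pi t)$. It is orthonormal ([2], Section 10.1), and $e_j$ has frequency $\omega_j=\lambda_{\lceil j/2\rceil}\in[0,\pi]$.

Put $\xi_{2k-1}=\sqrt2\,x^*(k)/\tau$ and $\xi_{2k}=\sqrt2\,y^*(k)/\tau$ for $1\le k\le N$, and $\xi_j=0$ for the remaining $j$. These variables are independent and centered. By $\mathcal B.3$ we have $\mathrm E^*\xi_j^4\le K:=4(C+1)/\tau^4$, after discarding finitely many $T$.

Equation (2.1) says that $Z^*/\tau=\sum_j\xi_je_j$. Thus for $h\in\mathbb R^T$ and $a_j=\langle h,e_j\rangle$,
$$
L(h):=\frac1\tau\sum_{t=1}^Th(t)Z^*(t)=\sum_ja_j\xi_j,\qquad \sum_ja_j^2=\|h\|^2. \tag{5.1}
$$

**Lemma 5.1.** *Under $\mathcal B.1$ and $\mathcal B.3$, every subsequence of $(S_T)$ has a further subsequence that converges in law in $D[0,1]$ to a continuous process.*

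**Proof.** By (5.1) and independence,
$$
\mathrm E^*L(h)^4=\sum_ja_j^4\,\mathrm E^*\xi_j^4+3\sum_{j\ne l}a_j^2a_l^2\,\mathrm E^*\xi_j^2\,\mathrm E^*\xi_l^2\le3K\|h\|^4. \tag{5.2}
$$
Let $X_T$ interpolate $S_T$ linearly between the points $0,1/m,\ldots,1$. For $u<v$ we have $X_T(v)-X_T(u)=L(h)$, where $\sqrt m\,h(t)$ is the length of $[mu,mv]\cap[t-1,t]$. These lengths are at most $1$ and add up to $m(v-u)$, so $\|h\|^2\le v-u$. By (5.2), $(X_T)$ satisfies Kolmogorov's criterion with $c=3K$.

Applying (5.2) to the coordinate vectors gives
$$
\mathrm E^*\sup_u|S_T(u)-X_T(u)|^4\le\frac1{m^2}\sum_{t=1}^m\mathrm E^*\bigl(Z^*(t)/\tau\bigr)^4\le\frac{3K}m\to0 .
$$
Hence $S_T$ converges along any subsequence along which $X_T$ does, and to the same limit. $\square$

It remains to identify an arbitrary subsequential limit $X$ from Lemma 5.1. Skorokhod convergence to a continuous function is uniform. The continuous mapping theorem therefore applies to point evaluations and to integrals against bounded functions.

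**Proof of Theorem 3.1(b).** For $w\in D[0,1]$ and $k\ge1$ let
$$
c_k(w)=2\pi ik\int_0^1e^{-2\pi iku}w(u)\,du .
$$
We have $S_T=(\tau\sqrt T)^{-1}\sum_tZ^*(t)1_{[t/T,1]}$ and $c_k(1_{[t/T,1]})=e^{-i\lambda_kt}-1$. Since $\sum_tZ^*(t)=0$, it follows that
$$
c_k(S_T)=\frac1{\tau\sqrt T}\sum_{t=1}^TZ^*(t)e^{-i\lambda_kt}=\frac{x^*(k)+iy^*(k)}{\tau},\qquad 1\le k\le N. \tag{5.3}
$$
For fixed $k$ we have $\pi f(\lambda_k)\to\tau^2/2$, so $\mathcal B.4$ gives (3.1). By (5.3) and $\mathcal B.1$, the real and imaginary parts of $c_1(X),c_2(X),\ldots$ are i.i.d. $\mathcal N(0,1/2)$.

The same is true for the bridge $B(u)=W(u)-uW(1)$. Indeed, integration by parts gives $c_k(B)=\int_0^1e^{-2\pi iku}\,dW(u)$, and the functions $\cos(2\pi ku)$, $\sin(2\pi ku)$, $k\ge1$, are orthogonal in $L^2[0,1]$ with squared norm $1/2$.

Both $X$ and $B$ are continuous and vanish at $0$ and $1$, the former because $S_T(0)=S_T(1)=0$. Fejér's theorem, applied at $u$ and at $0$, recovers any such real function from its coefficients:
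$$
w(u)=\lim_{n\to\infty}2\operatorname{Re}\sum_{k=1}^n\Bigl(1-\frac kn\Bigr)c_k(w)\,\frac{e^{2\pi iku}-1}{2\pi ik}.
$$
Hence $X$ and $B$ have the same law. $\square$

**Proof of Theorem 3.1(a).** Fix $u_1,\ldots,u_p\in[0,1]$ and $b_1,\ldots,b_p\in\mathbb R$, and put $b=\sum_r|b_r|$. Then $\sum_rb_rS_T(u_r)=L(h)$ for $h(t)=m^{-1/2}\sum_rb_r1_{\{t\le mu_r\}}$, and
$$
\|h\|^2\to\sigma^2:=\sum_{r,s}b_rb_s\min(u_r,u_s).
$$
By the Cramér–Wold device, $X$ is a Wiener process once we show that $L(h)=\sum_ja_j\xi_j$ converges in law to $\mathcal N(0,\sigma^2)$.

For $n\le m$, the sum $\sum_{t=1}^ne^{i\omega t}$ has modulus at most $m$. For $0<\omega\le\pi$ its modulus is also at most $1/\sin(\omega/2)\le\pi/\omega$. Therefore
$$
a_j^2\le\frac{2b^2m}{T}\quad\text{for all }j,\qquad a_j^2\le\frac{2b^2\pi^2}{mT\omega_j^2}\quad\text{for }j\ge1. \tag{5.4}
$$
The first bound and (5.1) give Lyapunov's condition:
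$$
\sum_j\mathrm E^*(a_j\xi_j)^4\le K\,\frac{2b^2m}T\,\|h\|^2\to0 .
$$
For the variance, let $J=\{j:0<\omega_j\le m^{-1/4}\}$, a subset of $\{1,\ldots,2N\}$. By (5.4),
$$
\sum_{j\notin J}a_j^2\le2b^2\Bigl(\frac mT+\frac{\pi^2}{\sqrt m}\Bigr)\to0 .
$$
By $\mathcal B.2$ and the continuity of $f$ at zero, $\mathrm E^*\xi_j^2=f(\omega_j)/f(0)+o(1)\to1$ uniformly in $j\in J$. Using (5.1) once more,
$$
\bigl|\operatorname{var}^*L(h)-\|h\|^2\bigr|\le\|h\|^2\max_{j\in J}|\mathrm E^*\xi_j^2-1|+(1+\sqrt K)\sum_{j\notin J}a_j^2\to0 .
$$
Thus $\operatorname{var}^*L(h)\to\sigma^2$, and Lyapunov's theorem applies. $\square$

**Proof of Proposition 3.1.** The proof of Theorem 3.1(b) used only $\mathcal B.1$, $\mathcal B.3$ and (3.1). When the data are fixed, a diagonal argument makes the countably many convergences in (3.1) hold almost surely along one subsequence. This proves sufficiency.

Conversely, let $S_T\Rightarrow B$ in probability. Every subsequence has a further one along which $\mathcal L^*(S_T)$ converges to the law of $B$ almost surely. Along it, $\mathcal L^*(c_k(S_T))$ converges to the law of $c_k(B)$ by the continuous mapping theorem. By (5.3), this yields (3.1). $\square$
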